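# Benjamin–Feir instability on curved shear currents: a general index, and instability at every depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Nguyen determined the Benjamin–Feir stability diagram of small Stokes waves with constant vorticity in finite depth. We extend their criterion to currents with non-constant vorticity, for the full Euler equations and with an explicit index. If the group velocity equals the current at a level where the profile is curved, the index can be non-real. The waves are then unstable for all small Floquet exponents, whatever the sign of the real part of the index. As a consequence, an explicit curve divides the stable region of Chen and Nguyen in two. On one side, for nonzero vorticity, stability survives small changes of the current. On the other, arbitrarily small changes destroy it. In particular, there is no critical depth once the vorticity may vary.

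## 1. Introduction

Gravity and the carrier wavenumber are normalized to one, and $h<\infty$ is the depth.

**Known results.** For irrotational waves, Benjamin–Feir instability was proved by Bridges and Mielke [1] for $h>1.3627\ldots$, and by Nguyen and Strauss [2] in deep water. Berti, Maspero and Ventura [3] described the spectrum near the origin, including at the critical depth.

For the linear current $-\gamma y$, Chen and Nguyen [4, Theorems 1.1 and 1.2] proved the following. For small amplitude parameter $a$ and Floquet exponent $\mu$, there are four eigenvalues near $0$. Two are imaginary. The other two equal an imaginary number plus $\pm\frac\mu2\sqrt\Delta$, where
$$\Delta=\mathtt c_\mu\mu^2+\mathtt c_\varepsilon a^2+\dots,\qquad \mathtt c_\mu<0,\qquad \operatorname{sign}\mathtt c_\varepsilon=-\operatorname{sign}\Omega(h,\gamma).$$
The explicit function $\Omega$ is positive if $h<h_{\rm crit}\approx1.36271$, and also if $\gamma\ge2/\sqrt3$. Closely related results are due to Fan and Sun [5] and to Hsiao, Hur and Yang [6], who also treat high-frequency instability. All three papers assume constant vorticity.

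For curved currents, the modulational results I know are formal and rest on the nonlinear Schrödinger approximation [7, 8, 9]. Hur and Lin [10] proved a different kind of instability, inherited from a current that is itself unstable.

**What is new.** Theorems 1, 3 and 4 extend the criterion of [4] to curved currents. Theorem 2 proves an instability that cannot occur for constant vorticity. Theorem 5 shows that both suppression statements of [4] fail under arbitrarily small curvature, even on currents that are themselves stable.

The mechanism of Theorem 2 is analogous to nonlinear Landau damping, known formally in plasma physics [11]. Integration along streamlines follows [10]. Section 6 uses the Dubreil-Jacotin variables and their variational principle (see [12]). The main device here is to treat the singular mean-flow term as an independent parameter in a Banach space.

## 2. Setting and results

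### Linear waves

Let $U\in C^\infty([-h,0])$ be the current, and put $K=\operatorname{supp}U''\cup\{0\}$. For $b\in\mathbb C\setminus U(K)$ write $V=U-b$. Quotients with numerator $U''$ are taken to be zero off $\operatorname{supp}U''$. Let $F(z;k,b)$ solve
$$F''=(k^2+U''/V)F,\qquad F(-h)=0,\quad F'(-h)=1,$$
and put $D(k,b)=[V^2F'-(1+U'V)F]_{z=0}$.

On $Y=\{f\in H^1(-h,0):f(-h)=0\}$ define
$$A_{k,b}(f,g)=\int_{-h}^0\big(f'\bar g'+(k^2+U''/V)f\bar g\big)dz-\big[(V^{-2}+U'/V)f\bar g\big]_{z=0}.$$
This form is coercive plus compact, and $A_{k,b}(F,g)=D\,\bar g(0)/V(0)^2$. So it is invertible exactly when $D\neq0$. At a real zero of $D$ we have $F(0)\ne0$, and differentiation gives
$$(\partial_bA_{k,b})(F,F)=\partial_bD\cdot F(0)/V(0)^2.\tag{1}$$

We assume:

**(H1)** $c\in\mathbb R\setminus U(K)$, $D(1,c)=0$, $\partial_bD(1,c)\ne0$, and $D(n,c)\neq0$ for $n=0,2,3,\dots$.

Then $D(k,c(k))=0$ defines $c(k)$ near $k=1$. Put $\omega(k)=kc(k)$, $c_g=\omega'(1)$ and $\omega''=\omega''(1)$.

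Call a real number $b$ *regular* if $U'(z)\ne0$ whenever $z\in\operatorname{supp}U''$ and $U(z)=b$. Lemma 2 shows that the limit $D(0,b+i0)$ then exists. We also assume:

**(H2)** $\omega''\ne0$, $c_g$ is regular, $c_g\neq U(0)$, and $D(0,c_g+i0)\ne0$.

Both hypotheses hold for every linear current (Section 7).

Put $W=U-c$. Its zeros lie in intervals where $U$ is linear. They are simple, since otherwise $W$ would vanish on an interval ending in $K$. Let $\varphi$ be the multiple of $F(\cdot\,;1,c)$ with $\varphi(0)=-W(0)$, and let $\xi=-\varphi/W$. Then
$$(W^2\xi')'=W^2\xi,\qquad W(0)^2\xi'(0)=\xi(0)=1.\tag{2}$$
By (1), $d:=\frac12(\partial_bA_{1,c})(\varphi,\varphi)\neq0$. Differentiating $A_{k,c(k)}(F,\varphi)=0$ in $k$ gives
$$d\,(c-c_g)=\int_{-h}^0\varphi^2dz .$$
In particular $s_g:=c_g-c\ne0$.

### Stokes waves

In the moving frame the velocity is $(\Psi_y,-\Psi_x)$. Fix a smooth cutoff $\chi(z)$ equal to $1$ near $K$ and to $0$ near the zeros of $W$. Let $b$ be real and near $c$. Let $u\in C^{4,1/2}(\mathbb T\times[-h,0])$ be small, even in $x$, and zero at $z=-h$. Define
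$$w=-\frac{\chi u}{U-b},\qquad \eta=w(\cdot,0),\qquad \Psi(x,z+w)=\int_0^z(U-b)+(1-\chi)u.\tag{3}$$
Consider the equations
$$(\Delta\Psi)(x,z+w)=U'(z),\qquad \tfrac12|\nabla\Psi|^2+\eta=P\ \text{ on }y=\eta.\tag{4}$$
Near $K$, the curves $z=\text{const}$ are streamlines. Thus $q=\Delta\Psi$ satisfies $\nabla q=\alpha\nabla\Psi$, with $\alpha=U''/(U-b)$. Hence (4) gives a steady water wave, with pressure determined by
$$\nabla\big(p+\tfrac12|\nabla\Psi|^2+y\big)=q\nabla\Psi.\tag{5}$$
The wave is smooth by Schauder theory. It may have closed streamlines near the zeros of $W$.

A *Stokes family* is an analytic curve $(u,b,P)=(u_\varepsilon,c_\varepsilon,P_\varepsilon)$ of solutions such that $c_\varepsilon=c+O(\varepsilon^2)$ and $P_\varepsilon$ are even in $\varepsilon$, and
$$u_\varepsilon=\varepsilon\varphi\cos x+O(\varepsilon^2),\qquad u_{-\varepsilon}(x,z)=u_\varepsilon(x+\pi,z).$$
Thus $\eta=\varepsilon\cos x+O(\varepsilon^2)$.

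Such families exist. With $P=\frac12(U(0)-b)^2$, system (4) is analytic in $(u,b)$. Its linearization at $u=0$ is
$$u\mapsto\Big(\Delta u-U''u/V,\ \big[Vu_z-(U'+1/V)u\big]_{z=0}\Big).$$
By (H1) and (1), the Crandall–Rabinowitz theorem [13] applies at $b=c$, with kernel spanned by $\varphi\cos x$. Parametrize the branch by its $L^2$ component along this kernel. The symmetry in $\varepsilon$ then follows from uniqueness.

From now on, fix any Stokes family.

### Eigenvalues

We call $\lambda$ an *eigenvalue* with Floquet exponent $\mu\in(0,\frac12)$ if the linearized Euler equations
$$\begin{aligned}
&\lambda(\psi_y,-\psi_x)+\nabla(\dot p+\nabla\Psi\cdot\nabla\psi)=q\nabla\psi+\Delta\psi\,\nabla\Psi,\qquad \psi|_{y=-h}=0,\\
&\lambda\dot\eta+\tfrac{d}{dx}(\psi+\Psi_y\dot\eta)=0,\qquad \dot p+p_y\dot\eta=0\quad\text{on }y=\eta
\end{aligned}\tag{6}$$
have a smooth nonzero solution $(\psi,\dot p,\dot\eta)$ that is multiplied by $e^{2\pi i\mu}$ under $x\mapsto x+2\pi$. Perturbations of the vorticity are allowed. We write
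$$\lambda=-i\sigma,\qquad\sigma=\mu s,\qquad\text{so that}\quad\operatorname{Re}\lambda=\mu\operatorname{Im}s.$$

The family is *Benjamin–Feir stable* if, for some $\delta>0$, all eigenvalues with $|\lambda|,\mu,|\varepsilon|<\delta$ are imaginary. It is *Benjamin–Feir unstable* if, for every small $\varepsilon\neq0$ and all sufficiently small $\mu$, there is an eigenvalue $\lambda=O(\mu)$ with $\operatorname{Re}\lambda>0$.

### Results

Theorems 1–4 assume (H1) and (H2). The index $\mathcal N\in\mathbb C$ is defined in (13) and computed in Theorem 4.

**Theorem 1 (non-resonant case).** Suppose $c_g\notin U(K)$. Then $\mathcal N$ is real. There are $r,\delta>0$ and real-valued analytic functions of $(\mu^2,\varepsilon^2)$,
$$s_0=s_g+O(\mu^2+\varepsilon^2),\qquad Z=\tfrac14\omega''^2\mu^2+\mathcal N\varepsilon^2+O(\mu^4+\varepsilon^4),$$
with the following property. For $\mu,|\varepsilon|<\delta$, the numbers $-i\mu(s_0\pm\sqrt Z)$ are eigenvalues, and there is no other non-imaginary eigenvalue with $|s-s_g|<r$.

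If $\mathcal N>0$, both are imaginary. If $\mathcal N<0$ and $\varepsilon$ is small, one of them is unstable exactly for
$$0<\mu<2\sqrt{-\mathcal N}\,|\varepsilon|/|\omega''|+O(|\varepsilon|^3).$$

**Theorem 2 (resonant instability).** Suppose $\operatorname{Im}\mathcal N\ne0$. There are $r,\delta>0$ such that, for **all** $0<\mu<\delta$ and $0<|\varepsilon|<\delta$, exactly one eigenvalue satisfies $\operatorname{Re}\lambda>0$ and $|s-s_g|<r$. As $(\mu,\varepsilon)\to0$,
$$\operatorname{Re}\lambda=(1+o(1))\,\mu\,\Big|\operatorname{Im}\sqrt{\tfrac14\omega''^2\mu^2+\mathcal N\varepsilon^2}\Big|\ \asymp\ \frac{\mu\varepsilon^2}{\mu+|\varepsilon|}.$$

Unlike the classical unstable band, this one does not shrink with the amplitude.

**Theorem 3 (no other modulational instability).** Suppose $U'\neq0$ on $\operatorname{supp}U''$. Suppose that the zeros of $D(0,\cdot)$ in the closed upper half-plane are real, simple, and outside $U(K)$. Then for each $r>0$ there is $\delta>0$ such that every non-imaginary eigenvalue with $|\lambda|,\mu,|\varepsilon|<\delta$ has $|s-s_g|<r$. In particular, if $c_g\notin U(K)$ and $\mathcal N>0$, the family is Benjamin–Feir stable.

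To state the formula for $\mathcal N$, suppose $U(-h)\ne c$. Let $\mathcal C$ be the segment $[-h,0]$, indented by small semicircles around the zeros of $W$, if there are any. Near those zeros, $U$ and $\varphi$ extend holomorphically. Put
$$S=\xi^2+3\xi'^2,\qquad L(g)=\int_{\mathcal C}W^2\Big(\tfrac14(3\xi'^2-\xi^2)g'+\xi\xi'g\Big)dz.$$
Let $w_2$ be the function on $\mathcal C$ with $w_2(-h)=0$ such that
$$\int_{\mathcal C}W^2(w_2'g'+4w_2g)\,dz-w_2(0)g(0)=L(g)\qquad\text{whenever }g(-h)=0.\tag{7}$$
It exists and is unique because $D(2,c)\neq0$. For non-real $b$ near $c_g$, put
$$R=W\big(VS+(b-c)(\xi'^2-\xi^2)\big),\qquad \kappa=\frac{\int_{\mathcal C}RV^{-2}dz}{1-\int_{\mathcal C}V^{-2}dz}.$$

**Theorem 4 (the index).** If $U(-h)\ne c$, then
$$\mathcal N=-\frac{\omega''}{2d}\lim_{b\to c_g+i0}\left\{\frac12\int_{\mathcal C}W^2\xi'^2S\,dz-2L(w_2)-\frac14\int_{\mathcal C}\frac{R(R+\kappa)}{V^2}dz\right\}.\tag{8}$$
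If also $U(-h)\neq c_g$, then, with $R$ and $\kappa$ evaluated at $b=c_g+i0$,
$$\operatorname{Im}\mathcal N=-\frac{\pi\omega''}{8d}\sum_{z\in\operatorname{supp}U'',\ U(z)=c_g}\frac{U''(z)}{|U'(z)|^3}\,|R(z)+\kappa|^2.\tag{9}$$

Finally, define
$$\gamma_{\rm res}(h)=\frac{c_*}{\tanh h}-\frac1{c_*},\qquad c_*=\Big(\frac{1+\sqrt{1+4h^2}}{2h}\Big)^{1/2}.$$

**Theorem 5 (robustness of the constant-vorticity diagram).** Fix $h>0$ and consider right-moving waves.

1. Let $\gamma<\gamma_{\rm res}(h)$ with $\gamma\neq0$ and $\Omega(h,\gamma)\ne0$. For every smooth $U$ sufficiently $C^3$-close to $-\gamma z$, the Stokes families are Benjamin–Feir stable if $\Omega>0$ and unstable if $\Omega<0$.
2. Let $\gamma\ge\gamma_{\rm res}(h)$. Every $C^\infty$-neighbourhood of $-\gamma z$ contains a convex decreasing current that has no growing mode at any wavenumber, but whose Stokes families are Benjamin–Feir unstable as in Theorem 2.

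Part 2 gives instability at every depth, including $h<h_{\rm crit}$. The function $\gamma_{\rm res}$ is decreasing and $\gamma_{\rm res}(1)<0.89$. So for $h\ge1$, part 2 covers the whole range $\gamma\ge2/\sqrt3$.

All these statements concern normal modes. We do not treat nonlinear instability, or compute the next coefficient when $\mathcal N=0$.

## 3. The eigenvalue problem as a form

Let $\langle\cdot\rangle$ denote the mean in $x$. Put
$$\theta=\frac{\int_0^x(1+w_z)\,dx'}{1+\langle w_z\rangle},\qquad \nu(z)=\frac{U-c_\varepsilon}{1+\langle w_z\rangle},\qquad X=\Psi_y\partial_x-\Psi_x\partial_y.$$
We use $(\theta,z)$ as coordinates on the fluid domain, and write $\Pi$ for the mean in $\theta$. Near $K$,
$$\Psi_y=\frac{U-c_\varepsilon}{1+w_z},\qquad X=\nu\partial_\theta,\qquad \frac{dx}{\Psi_y}=\frac{d\theta}\nu\ \text{ along streamlines}.$$
Write $\psi=e^{i\mu\theta}f$ with $f=\sum f_n(z)e^{in\theta}$. Near $K$, the operator $m=X(\lambda+X)^{-1}$ multiplies $f_n$ by
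$$m_n=\frac{(n+\mu)\nu}{(n+\mu)\nu-\sigma}.$$
In particular $m_0=\nu/(\nu-s)$.

Let $\varpi=p_y/\Psi_y$ on the surface, and let $H=\{f\in H^1(\mathbb T\times(-h,0)):f|_{z=-h}=0\}$. Let $\mathcal D(f,g)$ be $\frac1{2\pi}\iint\nabla(e^{i\mu\theta}f)\cdot\overline{\nabla(e^{i\mu\theta}g)}\,dx\,dy$, taken over one period. On $H$ define
$$\begin{aligned}
Q(f,g)={}&\mathcal D(f,g)+\sum_n\Big\{\int_{-h}^0\frac{U''m_n}{\nu}f_n\bar g_n\,dz-\Big[\frac{U'm_n}\nu f_n\bar g_n\Big]_{z=0}\Big\}\\
&+\Big[\frac1\nu\,\Pi\Big(\varpi\sum_n m_nf_ne^{in\theta}\sum_n m_n\bar g_ne^{-in\theta}\Big)\Big]_{z=0}.
\end{aligned}\tag{10}$$
At $\varepsilon=0$ we have $\nu=W$ and $\varpi=-1/W(0)$, so
$$Q(f,g)=\sum_nA_{n+\mu,\ c+\sigma/(n+\mu)}(f_n,g_n).$$

**Lemma 1.** Suppose the denominators of the $m_n$ do not vanish on $K$. If $Q$ has a nontrivial kernel, then $\lambda$ is an eigenvalue. If $\operatorname{Re}\lambda\ne0$, the converse holds.

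*Proof.* By Green's formula, the kernel of $Q$ consists of the weak solutions of
$$\Delta\psi=\alpha\,m\psi,\qquad \nabla\Psi\cdot\nabla\psi+m(\varpi\,m\psi)-q\,m\psi=0\ \text{ on }y=\eta,\qquad\psi|_{y=-h}=0.\tag{11}$$
These are smooth by elliptic regularity, since $m$ preserves Sobolev spaces near $K$.

Suppose (6) holds with $\operatorname{Re}\lambda\neq0$. The curl of the first equation is $(\lambda+X)\Delta\psi=\alpha X\psi$. Thus $\Delta\psi-\alpha m\psi$ is annihilated by $\lambda+X$. It vanishes, because $X$ is skew-symmetric in $L^2$ of one period.

On the surface, the boundary conditions give $\dot\eta=-m\psi/\Psi_y$ and $\dot p=\varpi m\psi$. The tangential component of the first equation is
$$(\lambda+X)(\nabla\Psi\cdot\nabla\psi)+X\dot p=qX\psi.$$
This gives (11). Also $\psi\neq0$, since otherwise $\dot\eta=\dot p=0$.

Conversely, let $\psi$ solve (11), and set $\dot\eta=-m\psi/\Psi_y$. The curl condition holds and $\mu\notin\mathbb Z$, so the first equation of (6) determines a unique quasi-periodic $\dot p$. Its tangential component and (11) give $X(\dot p+p_y\dot\eta)=0$ on the surface. Quasi-periodicity forces $\dot p+p_y\dot\eta=0$. ∎

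## 4. Making the mean mode a parameter

For $n\ne0$, the multipliers $m_n$ are analytic in $(\sigma,\mu,\varepsilon)$ near $0$, uniformly in $n$. Only $m_0$ is singular.

For $t\in\mathbb C$ put $P_tf=f+(t-1)f_0(0)(z+h)/h$. This map is invertible if $t\neq0$. (A value $t\ne1$ is needed only when $s$ approaches $W(0)$.) Let $\mathfrak p=(t,\tau,G)$ range over the Banach space of triples with $t,\tau\in\mathbb C$ and $G$ a bounded sesquilinear form on $Y$. Define $Q[\sigma,\mu,\varepsilon,\mathfrak p]$ by making three replacements in (10):

- $\mathcal D(f,g)$ becomes $\mathcal D(P_tf,P_{\bar t}g)$;
- the term $n=0$ of the first sum becomes $G(f_0,g_0)$;
- $m_0$ becomes $\tau$ in the last line.

This form is analytic in all its arguments for small $(\sigma,\mu,\varepsilon)$. We recover $Q(P_tf,P_{\bar t}g)$ by taking $\sigma=\mu s$ and $\mathfrak p=\mathfrak p_t(s,\varepsilon)$, which is defined by
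$$\tau=\frac{t\,\nu(0)}{\nu(0)-s},\qquad G(f,g)=\int_{-h}^0\frac{U''\,P_tf\,P_t\bar g}{\nu-s}dz-\frac{t^2U'(0)f(0)\bar g(0)}{\nu(0)-s}.$$

At $\varepsilon=0$ the form is diagonal in $n$, and only its block $n=0$ involves $\mathfrak p$. At $\mu=\varepsilon=0$ this block is
$$\int_{-h}^0(P_tf)'(P_t\bar g)'dz+G(f,g)-\tau^2W(0)^{-2}f(0)\bar g(0).$$
Call $\mathfrak p$ *nondegenerate* if this form is invertible on $Y$.

**Lemma 2.** Let $(s,\varepsilon)\to(s_*,0)$ with $\operatorname{Im}s>0$, where $s_*=\infty$ is allowed. If $s_*$ is real, assume that $c+s_*$ is regular. Take $t=\nu(0)-s$ if $s_*=W(0)$, and $t=1$ otherwise.

Then $\mathfrak p_t(s,\varepsilon)$ converges in norm to some $\mathfrak p_*$. If $s_*=\infty$, this limit is nondegenerate. If $s_*$ is finite, then $D(0,c+s)$ converges, and $\mathfrak p_*$ is nondegenerate exactly when the limit of $D$ is nonzero.

*Proof.* The case $\operatorname{Im}s_*>0$ is immediate. For $s_*=\infty$ the limit is $(1,0,0)$. So let $s_*$ be real.

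The set $\{z\in\operatorname{supp}U'':W(z)=s_*\}$ is finite. Choose a cutoff $\beta$ equal to $1$ near it and supported where $U'\ne0$. The function
$$\varrho=\frac{\beta U''}{\nu'}\log(\nu-s)-\int_{-h}^z\Big(\frac{\beta U''}{\nu'}\Big)'\log(\nu-s)+\int_{-h}^z\frac{(1-\beta)U''}{\nu-s}$$
is a primitive of $U''/(\nu-s)$. We have $\nu\to W$ in $C^2$. On $\operatorname{supp}\beta$, the logarithm therefore converges almost everywhere and is bounded in $L^4$. Hence $\varrho$ converges in $L^2$.

The value $\varrho(0)$ converges if $s_*\ne W(0)$, and is $O(|\log|t||)$ otherwise. Now
$$G(f,g)=-\int_{-h}^0\varrho\,(P_tf\,P_t\bar g)'dz+t^2\Big(\varrho(0)-\frac{U'(0)}{\nu(0)-s}\Big)f(0)\bar g(0).$$
Since $Y$ is an algebra, $G$ converges in norm. Clearly $t$ and $\tau$ converge too.

At $\varepsilon=0$, the functions $F=F(\cdot\,;0,c+s)$ and $F^{[1]}=F'-\varrho F$ solve
$$F'=F^{[1]}+\varrho F,\qquad (F^{[1]})'=-\varrho F^{[1]}-\varrho^2F,\qquad (F,F^{[1]})(-h)=(0,1).$$
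The coefficients converge in $L^1$, so the solutions converge uniformly by Gronwall's inequality. Let $F_*$ be the limit of $F$. It follows that
$$D(0,c+s)=\big[V^2F^{[1]}+(V^2\varrho-VU'-1)F\big]_{z=0}$$
converges.

The limiting block is coercive plus compact, because $Y$ embeds compactly in $C^0$. So it suffices to find its kernel.

If $s_*\ne W(0)$, an element of the kernel solves the limiting system and is thus a multiple of $F_*$. Its boundary condition at $z=0$ is $\lim D=0$.

If $s_*=W(0)$, then $t\to0$, $\tau\to W(0)$ and $\lim D=-F_*(0)$. In the coordinates $(P_0f,f(0))\in H^1_0\times\mathbb C$, the block is the direct sum of the Dirichlet problem for the limiting system and the scalar $-1$. It has a kernel exactly when $F_*(0)=0$. ∎

## 5. Reduction, and proofs of Theorems 1–3

Let $\mathfrak p_*$ be nondegenerate. By (H1) and coercivity for large $|n|$, the kernel of $Q[0,0,0,\mathfrak p_*]$ is spanned by
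$$e=\varphi\cos\theta,\qquad o=\varphi\sin\theta,$$
and the form is invertible on their $L^2$-orthogonal complement $H'\subset H$.

For nearby parameters there are therefore unique $\hat e\in e+H'$ and $\hat o\in o+H'$ with $Q(\hat e,H')=Q(\hat o,H')=0$. They depend analytically on the parameters. Put $M_{ee}=Q(\hat e,e)$, $M_{eo}=Q(\hat e,o)$, and so on. The form has a kernel exactly when the $2\times2$ matrix $M(\sigma,\mu,\varepsilon,\mathfrak p)$ is singular.

**Lemma 3.**

(a) $M$ is even in $\varepsilon$. Under $(\sigma,\mu)\mapsto(-\sigma,-\mu)$, its diagonal entries are even and its off-diagonal entries are odd.

(b) $M_{oo}(0,0,\varepsilon,\mathfrak p)=0$.

(c) At $\varepsilon=0$, $M$ is independent of $\mathfrak p$, and
$$M_{ee}=M_{oo}=\tfrac14(j_++j_-),\qquad M_{eo}=-M_{oe}=\tfrac i4(j_+-j_-),\qquad j_\pm=j(\pm\sigma,\pm\mu).$$
Here $j(\sigma,\mu)$ is $\sigma-\Lambda(\mu)$ times an analytic function equal to $2d$ at the origin, and
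$$\Lambda(\mu)=\omega(1+\mu)-(1+\mu)c=s_g\mu+\tfrac12\omega''\mu^2+O(\mu^3).$$

*Proof.* (a) The shift $\theta\mapsto\theta+\pi$ changes the sign of $\varepsilon$ in the form, and changes the signs of $e$ and $o$. The reflection $\theta\mapsto-\theta$ changes the sign of $(\sigma,\mu)$, fixes $e$, and changes the sign of $o$. Neither affects $\mathfrak p$ or $H'$.

(b) The function $\Psi_x=-\varepsilon o+O(\varepsilon^2)$ is odd and vanishes at the bottom. It satisfies $\Delta\Psi_x=\alpha\Psi_x$. On the surface, (5) gives
$$\nabla\Psi\cdot\nabla\Psi_x+\varpi\Psi_x-q\Psi_x=-p_x-\eta_xp_y=0.$$
So $\Psi_x$ solves (11) with $m=1$. Odd functions have no mode $n=0$, and $m_n=1$ for $n\neq0$ when $\sigma=0$. Hence $Q[0,0,\varepsilon,\mathfrak p](\Psi_x,g)=0$ for odd $g$. For even $g$ this holds by reflection symmetry. Thus $\Psi_x$ is a multiple of $\hat o$, nonzero for small $\varepsilon\ne0$, and (b) follows.

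(c) In the basis $\varphi e^{\pm i\theta}$ the reduced matrix is diagonal. Its entries are $j_\pm$, where $j$ is the Schur complement of $A_{1+\mu,\,c+\sigma/(1+\mu)}$ on $\varphi$. This function vanishes on $\sigma=\Lambda(\mu)$, and $\partial_\sigma j(0,0)=2d$. ∎

Define the analytic function $\mathsf a(\mathfrak p)$ by
$$M_{ee}(0,0,\varepsilon,\mathfrak p)=\mathsf a(\mathfrak p)\varepsilon^2+O(\varepsilon^4).\tag{12}$$
Let $\mathfrak p_g$ be the limit in Lemma 2 for $s_*=s_g$. It has $t=1$ and is nondegenerate, by (H2). We define
$$\mathcal N=-\frac{\omega''}{2d}\,\mathsf a(\mathfrak p_g).\tag{13}$$

**Lemma 4.** For $(s,\mu,\varepsilon,\mathfrak p)$ near $(s_g,0,0,\mathfrak p_g)$ and $\mu\neq0$, the equation $\det M(\mu s,\mu,\varepsilon,\mathfrak p)=0$ is equivalent to $(s-s_0)^2=Z$, where
$$s_0=\frac{\Lambda(\mu)-\Lambda(-\mu)}{2\mu}+\varepsilon^2s_1,\qquad Z=\Big(\frac{\Lambda(\mu)+\Lambda(-\mu)}{2\mu}\Big)^2+\varepsilon^2Z_1.\tag{14}$$
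The functions $s_1,Z_1$ are analytic in $(\mu^2,\varepsilon^2,\mathfrak p)$, and $Z_1(0,0,\mathfrak p_g)=\mathcal N$.

*Proof.* Set $\sigma=\mu s$. By Lemma 3, the functions $M_{oo}/\mu^2$, $M_{eo}/\mu$ and $M_{oe}/\mu$ are analytic. So $\Phi=\mu^{-2}\det M$ is analytic, and it is even in $\mu$ and in $\varepsilon$.

At $\varepsilon=0$ we have $\Phi=j_+j_-/(4\mu^2)$. Its zeros are $s=\pm\Lambda(\pm\mu)/\mu$, and at $\mu=0$ it equals $-d^2(s-s_g)^2$. Weierstrass preparation gives
$$\Phi=\Phi_0\cdot\big((s-s_0)^2-Z\big),$$
with $\Phi_0=-d^2$ at $\mu=\varepsilon=0$, and with $s_0,Z$ as in (14). The Banach parameter causes no difficulty, since the power sums of the two zeros are contour integrals.

Now take $s=s_g$ and $\mu=0$. By Lemma 3(a) and (c), $M_{eo}/\mu$ and $M_{oe}/\mu$ are $O(\varepsilon^2)$, while $M_{oo}/\mu^2=-d\omega''/2+O(\varepsilon^2)$. Comparing the coefficients of $\varepsilon^2$ in $\Phi$ gives $d^2Z_1=-\mathsf a\,d\omega''/2$. ∎

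**Proof of Theorem 1.** Since $c_g\notin U(K)$, the map $\mathfrak p_1(s,\varepsilon)$ is analytic in a full neighbourhood of $(s_g,0)$. It is even in $\varepsilon$. Substitute it into $\Phi$ before applying Weierstrass preparation. The proof of Lemma 4 is unchanged, and gives (14) with $s_1,Z_1$ analytic in $(\mu^2,\varepsilon^2)$ and $Z_1(0,0)=\mathcal N$.

For real $s$ the form $Q$ is Hermitian, so $\Phi$ is real. By uniqueness of the factorization, $s_0$ and $Z$ are real. Lemma 1 identifies the eigenvalues. The last assertions follow from the expansion of $Z$ and from $\partial Z/\partial(\mu^2)>0$. ∎

**Proof of Theorem 2.** Let $\mathbb D=\{|s-s_g|<r,\ \operatorname{Im}s>0\}$. By Lemma 2, $\mathfrak p_1(s,\varepsilon)$ is uniformly close to $\mathfrak p_g$ on $\mathbb D$ when $r$ and $\varepsilon$ are small. It is holomorphic in $s$. Insert it into (14), so that $s_0$ and $Z$ become holomorphic functions on $\mathbb D$. We may assume $|Z_1-\mathcal N|<\frac12|\operatorname{Im}\mathcal N|$.

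The first terms in (14) are real. Hence, uniformly on $\mathbb D$,
$$|\operatorname{Im}Z|\ge\tfrac12|\operatorname{Im}\mathcal N|\varepsilon^2,\qquad |Z|\le C(\mu^2+\varepsilon^2),\qquad|\operatorname{Im}s_0|\le C\varepsilon^2.$$
So $Z$ has a holomorphic square root with positive imaginary part, and
$$\operatorname{Im}\sqrt Z=\frac{|\operatorname{Im}Z|}{2|\operatorname{Re}\sqrt Z|}\ge\frac{\varepsilon^2}{C(\mu+|\varepsilon|)}.$$
For small $\mu$ and $\varepsilon$, this exceeds $2|\operatorname{Im}s_0|$. Consequently $s=s_0-\sqrt Z$ has no solution in $\mathbb D$, while $s\mapsto s_0+\sqrt Z$ maps $\mathbb D$ into a compact subset of $\mathbb D$. Such a map has exactly one fixed point, by the Riemann mapping theorem and Rouché's theorem. Lemma 1 gives the unique unstable eigenvalue.

As $(\mu,\varepsilon)\to0$, the fixed point tends to $s_g$, so $Z_1\to\mathcal N$. Put $Z_\flat=\frac14\omega''^2\mu^2+\mathcal N\varepsilon^2$. Then
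$$Z-Z_\flat=o(\mu^2+\varepsilon^2),\qquad \operatorname{Im}Z\sim\operatorname{Im}Z_\flat,\qquad |Z_\flat|+\operatorname{Re}Z_\flat\asymp\mu^2+\varepsilon^2.$$
The growth rate follows from $2(\operatorname{Im}\sqrt Z)^2=(\operatorname{Im}Z)^2/(|Z|+\operatorname{Re}Z)$. ∎

**Proof of Theorem 3.** The symmetry $(\lambda,\psi(x,y))\mapsto(-\bar\lambda,\bar\psi(-x,y))$ lets us assume $\operatorname{Re}\lambda>0$. If the claim fails, there is a sequence of eigenvalues with $(\sigma,\mu,\varepsilon)\to0$, $\operatorname{Im}s>0$ and $s\to s_*\ne s_g$. Here $s_*=\infty$ is allowed. Every real number is regular, so Lemma 2 gives a limit $\mathfrak p_*$.

Suppose $\mathfrak p_*$ is nondegenerate. By Lemma 3, $M_{ee}=o(1)$ and $M_{oo}=O(|\sigma|^2+\mu^2)$ along the sequence, and
$$\det M=-d^2(\sigma-s_g\mu)^2+o(|\sigma|^2+\mu^2).$$
Since $s_*\ne s_g$, we have $|\sigma-s_g\mu|\ge C^{-1}(|\sigma|+\mu)$. Thus $\det M\ne0$ eventually, which contradicts Lemma 1.

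Otherwise $c+s_*$ is a simple real zero of $D(0,\cdot)$ outside $U(K)$. Then $Q$ is analytic in $(s,\mu,\varepsilon)$ near $(s_*,0,0)$, and Hermitian for real $s$. Its kernel at that point is spanned by $e$, $o$ and the even function $F(\cdot\,;0,c+s_*)$.

Reduce to these three vectors. The proof of Lemma 3 shows that the entry $oo$ is $O(\mu^2)$, and that the other entries in its row and column are $O(\mu)$. So $\mu^{-2}$ times the determinant is analytic, and it is real for real $s$. At $\mu=\varepsilon=0$ it equals $-d^2(s-s_g)^2j_0(s)$, where $j_0$ is the Schur complement of $A_{0,c+s}$. By (1), $j_0$ has a simple zero at $s_*$. The unique nearby zero is therefore real, which contradicts $\operatorname{Im}s>0$. ∎

## 6. Proof of Theorem 4

Fix $s$ near $s_g$ with $\operatorname{Im}s>0$, and put $b=c+s$, so that $V=W-s$. We compute $\mathsf a=\mathsf a(\mathfrak p_1(s,0))$. Formula (8) then follows from Lemma 2 and the continuity of $\mathsf a$.

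Let $\psi=\hat e$ at the parameters $(0,0,\varepsilon,\mathfrak p_1(s,\varepsilon))$, and put $\|e\|^2=\frac12\int\varphi^2$. By (12), $\psi$ satisfies the boundary conditions in (11), and
$$-\Delta\psi+\alpha\,m\psi=\mathsf a\,\varepsilon^2e/\|e\|^2+O(\varepsilon^3),\qquad m=1+\frac s{\nu-s}\Pi.\tag{15}$$

**Step 1: passing to the contour.** By induction and (H1), the Taylor coefficients in $\varepsilon$ of $u_\varepsilon$ and $\psi$ are trigonometric polynomials in $x$, with coefficients smooth in $z$. Near a zero of $W$ we have $\chi=\alpha=0$. There these coefficients solve constant-coefficient ODEs with entire right-hand sides, so they extend holomorphically. Thus (4) and (15) hold along $\mathcal C$ as identities of formal power series in $\varepsilon$.

On $\mathcal C$ we have $W\ne0$. Writing $W_\varepsilon=U-c_\varepsilon$, we may therefore solve
$$\Psi(x,z+w)=\int_0^zW_\varepsilon$$
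for a formal series $w$ along all of $\mathcal C$. In this section $w$ denotes that series. It vanishes at $z=-h$, and agrees with the earlier $w$ where $\chi=1$. Equation (4) still holds, because the vorticity is locally constant elsewhere.

Define $v$ by $\psi=-\Psi_yv$. With $v_1=\xi\cos x$,
$$w=\varepsilon v_1+\varepsilon^2w^{(2)}+\dots,\qquad v=v_1+\varepsilon v^{(1)}+\dots.$$
In Steps 2–4, integrals run along $\mathcal C$ and test functions $\tilde v$ vanish at $z=-h$.

**Step 2: variational form.** Put
$$J(w)=\Big\langle\int\frac{W_\varepsilon^2(w_x^2+w_z^2)}{2(1+w_z)}dz+\Big[-\tfrac12w^2+\big(P_\varepsilon-\tfrac12W_\varepsilon^2\big)w\Big]_{z=0}\Big\rangle.$$
Using $\nabla\Psi=W_\varepsilon(-w_x,1)/(1+w_z)$ and integrating by parts, we obtain
$$J'(w)\tilde v=\Big\langle\int W_\varepsilon(\Delta\Psi-U')\tilde v\,dz-\big[(\tfrac12|\nabla\Psi|^2+w-P_\varepsilon)\tilde v\big]_{z=0}\Big\rangle.$$
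Thus $J'(w)=0$. A variation $v$ of $w$ changes $\Psi$ by $-\Psi_yv=\psi$. Differentiating and using (5) gives
$$J''(w)(v,\tilde v)=\Big\langle\int W_\varepsilon(\Delta\psi-\alpha\psi)\tilde v\,dz-\big[(\nabla\Psi\cdot\nabla\psi+\varpi\psi-q\psi)\tilde v\big]_{z=0}\Big\rangle.$$

Near $K$ we have $\Pi f=\nu\langle f/\Psi_y\rangle$. Hence $(m-1)\psi=-\varsigma\langle v\rangle$, where $\varsigma=s\nu/(\nu-s)$. Equation (15) and its boundary condition become
$$J''(w)(v,\tilde v)+E(v,\tilde v)=-\frac{\mathsf a\varepsilon^2}{\|e\|^2}\Big\langle\int We\tilde v\,dz\Big\rangle+O(\varepsilon^3),\tag{16}$$
where
$$\begin{aligned}E(v,\tilde v)={}&\int U''\varsigma\langle v\rangle\langle\tilde v\rangle dz\\&+\Big[\varsigma\langle v\rangle\langle\varpi\tilde v\rangle+\varsigma\langle\varpi v\rangle\langle\tilde v\rangle+\big(\varsigma^2\langle\varpi/\Psi_y\rangle-U'\varsigma\big)\langle v\rangle\langle\tilde v\rangle\Big]_{z=0}.\end{aligned}$$
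Write $E=E_0+\varepsilon E_1+\dots$. The vertical momentum equation is $p_y=-1-X^2y$. It gives, at $z=0$,
$$\varpi=-\frac1W+\varepsilon\,\frac{W^2\xi-\xi'}W\cos x+O(\varepsilon^2).\tag{17}$$

**Step 3: expansion.** Let $B$ be the Hessian of $J$ at $w=0$, $\varepsilon=0$. The cubic and quartic parts of $J$ at $\varepsilon=0$ are
$$J_3=-\tfrac12\Big\langle\int W^2w_z(w_x^2+w_z^2)\Big\rangle,\qquad J_4=\tfrac12\Big\langle\int W^2w_z^2(w_x^2+w_z^2)\Big\rangle.$$
Put $\ell=J_3'''(v_1,v_1,\cdot)+E_1(v_1,\cdot)$. At order $\varepsilon$, (16) reads
$$(B+E_0)(v^{(1)},\cdot)=-\ell.\tag{18}$$

Next take $\tilde v=v_1$. We have $B(\cdot,v_1)=E_0(\cdot,v_1)=0$ and $E(v_1,v_1)=0$. By Cauchy's theorem, the right side of (16) is $\mathsf a\varepsilon^2+O(\varepsilon^3)$. Let $\varepsilon^2\tilde B$ be the leading change in $B$ caused by $c_\varepsilon-c$. Order $\varepsilon^2$ of (16) and order $\varepsilon^3$ of $J'(w)v_1=0$ give
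$$\begin{aligned}
\mathsf a&=\tilde B(v_1,v_1)+J_3'''(v_1,v_1,w^{(2)})+12J_4(v_1)+\ell(v^{(1)}),\\
0&=\tilde B(v_1,v_1)+J_3'''(v_1,v_1,w^{(2)})+4J_4(v_1).
\end{aligned}$$
Subtracting,
$$\mathsf a=8J_4(v_1)+\ell(v^{(1)}),\qquad 8J_4(v_1)=\tfrac12\int W^2\xi'^2S.$$

**Step 4: the two forced modes.** The functional $\ell$ involves only the Fourier modes $0$ and $2$.

For mode $2$, direct calculation gives $\ell(g\cos2x)=-L(g)$. Also $B(f\cos2x,g\cos2x)$ is half the left side of (7), with $f$ in place of $w_2$. By (18), this mode of $v^{(1)}$ is $2w_2\cos2x$. It contributes $-2L(w_2)$ to $\mathsf a$.

For mode $0$, write $\langle v^{(1)}\rangle=V\zeta/W$ and $\tilde v=V\tilde\zeta/W$. We use $W+\varsigma=W^2/V$ at $\varepsilon=0$, together with
$$\int V^2\zeta'\tilde\zeta'=\int\big((V\zeta)'(V\tilde\zeta)'+U''V\zeta\tilde\zeta\big)-\big[VU'\zeta\tilde\zeta\big]_{z=0}$$
and the same identity with $W$ in place of $V$. They give
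$$(B+E_0)(v^{(1)},\tilde v)=\int V^2\zeta'\tilde\zeta'-\zeta(0)\tilde\zeta(0).$$
By (17) and (2),
$$\ell(\tilde v)=-\tfrac12\int S\,(WV\tilde\zeta'+sW'\tilde\zeta)+\tfrac s2\big[W(\xi^2-\xi'^2)\tilde\zeta\big]_{z=0}.$$
Equation (2) also implies $(W(\xi^2-\xi'^2))'=W'S$. Writing the boundary term as an integral, we obtain $\ell(\tilde v)=-\frac12\int R\tilde\zeta'$.

So (18) gives $2V^2\zeta'=R+2\zeta(0)$. To solve for $\zeta(0)$, note that $F(z;0,b)=V(-h)V(z)\int_{-h}^zV^{-2}$, whence
$$D(0,b)=V(-h)V(0)(1-I),\qquad I=\int V^{-2}dz.\tag{19}$$
Thus $I\ne1$, and integration yields $2\zeta(0)=\kappa$. Mode $0$ therefore contributes $-\frac14\int R(R+\kappa)V^{-2}$. This proves (8).

**Step 5: the imaginary part.** At $\sigma=\mu=0$, write the mode $n=0$ of $\hat e$ as $\varepsilon f+O(\varepsilon^2)$. The function $f\in Y$ depends continuously on $\mathfrak p$.

We have $M_{ee}=Q(\hat e,\hat e)$. At $\mathfrak p_g$, every term of $Q$ except $G$ is Hermitian. Hence
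$$\operatorname{Im}\mathsf a(\mathfrak p_g)=\operatorname{Im}\int_{-h}^0\frac{U''|f|^2}{U-c_g-i0}dz=\pi\sum_j\frac{U''(z_j)}{|U'(z_j)|}|f(z_j)|^2,$$
where the $z_j$ are the points in (9).

For $b=c_g+i\delta$, Step 4 gives $f=-V\zeta$ on $K$. In particular $\kappa=-2f(0)/V(0)$ converges as $\delta\downarrow0$. By (H2) and $U(-h)\ne c_g$, all zeros of $U-c_g$ are simple and interior. Integrating $\zeta'=(R+\kappa)/(2V^2)$ by parts near these zeros gives
$$\zeta(z_j)=-\frac{R(z_j)+\kappa}{2U'(z_j)V(z_j)}+O(|\log\delta|),\qquad V(z_j)=-i\delta.$$
In the limit, $f(z_j)=(R(z_j)+\kappa)/(2U'(z_j))$. This proves (9). ∎

*A check, not used in the proofs.* Formally take $U=0$ and $h=\infty$. Then $\xi=e^z$ and $w_2=\frac12e^{2z}$, and the braces in (8) equal $\frac12-\frac12-1$. With $d=1$ and $\omega''=-\frac14$ we get $\mathcal N=-\frac18$. This is the classical growth rate $\frac\mu8\sqrt{8\varepsilon^2-\mu^2}$.

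## 7. Nearly constant vorticity: proof of Theorem 5

### The linear current

Let $U=-\gamma z$ and $T=\tanh h$. Then $K=\{0\}$ and
$$D(k,b)=b^2\cosh kh-(1+\gamma b)\frac{\sinh kh}k,\qquad D(0,b)=b^2-\gamma hb-h.$$
The positive root $c$ of $D(1,\cdot)$ satisfies $\gamma=c/T-1/c$, so it increases with $\gamma$. It is simple, and $\tanh(kh)/k$ is strictly decreasing, so (H1) holds. Differentiating the dispersion relation gives
$$c_g\,(c+T/c)=T+c^2h(1-T^2)/T.$$
Hence $0<c_g<c$, and
$$(\gamma h-c_g)(c+T/c)=T\big(h(c^2-c^{-2})-1\big).$$
Therefore **$\gamma h-c_g$ has the sign of $\gamma-\gamma_{\rm res}(h)$.**

We use two computations from [4]. At zero amplitude their eigenvalues are given by the dispersion relation, so $\omega''^2=-\mathtt c_\mu>0$. In [4, §5.3] it is shown that $h+\gamma^2h^2/4>(c_g-\gamma h/2)^2$, which says $D(0,c_g)<0$. So (H2) holds.

The waves of [4] form a Stokes family in our sense. To see this, let $\varepsilon=Ta+O(a^3)$ be the first cosine coefficient of the surface, choose $c_\varepsilon$ to match the flux, and solve (3) pointwise for $u$ by the implicit function theorem. The symmetry in $\varepsilon$ follows from the uniqueness of their branch.

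Since $\alpha=0$, the eigenfunctions given by Lemma 1 have $\Delta\psi=0$. They are therefore eigenfunctions of the problem in [4]. Comparing with Theorem 1 gives $\Delta=-4Z$. Thus
$$\mathtt c_\varepsilon=-4T^2\mathcal N,\qquad\operatorname{sign}\mathcal N=\operatorname{sign}\Omega.\tag{20}$$

Under the perturbations below, $c$ stays away from $U(K)$. Hence $c$, $c_g$, $\omega''$ and $\varphi$ vary continuously. Hypothesis (H1) persists, because $A_{n,c}$ is uniformly coercive for large $n$.

### Part 1

Here $c>c_g>\max U$, and this persists for nearby currents. So (H2) holds and Theorem 1 applies. Formula (8) has no singular denominators and is continuous in $U\in C^3$. By (20), $\mathcal N$ keeps the sign of $\Omega$.

It remains to check the hypotheses of Theorem 3. We have $U'\ne0$ because $\gamma\ne0$. Integrating by parts in (19),
$$D(0,b)=V(-h)V(0)\Big(1+\int_{-h}^0\frac{U''}{U'^3}(\log V)'dz\Big)+\frac{V(-h)}{U'(0)}-\frac{V(0)}{U'(-h)}.$$
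One more integration by parts shows that, as $U\to-\gamma z$ in $C^3$, this tends to $b^2-\gamma hb-h$ uniformly on bounded subsets of the upper half-plane. For large $|b|$ there are no zeros, because $|I|<1$.

The limiting quadratic has two simple real roots, both outside the range of $-\gamma z$. Near each of them, Rouché's theorem and conjugation symmetry give exactly one zero of $D(0,\cdot)$, which is real and simple. There are no other zeros. So Theorem 3 applies, and part 1 follows.

### Part 2

Let $\gamma>\gamma_{\rm res}(h)$, and exclude the single value of $\gamma$ for which $\gamma h=c$. Then $z_g=-c_g/\gamma$ lies in $(-h,0)$.

**Claim.** For the linear current, $R(z_g)+\kappa\ne0$ except at isolated values of $\gamma$.

Both $R$ and $\kappa$ are quadratic in $\xi$, so we may normalize $W\xi=\sinh(z+h)$. Put $\Xi=(W\xi^2)'$. Then $\Xi(-h)=0$, and the differential equation in (2) gives $\Xi'=2W(\xi^2+\xi'^2)$. Consequently
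$$R-(V\Xi'-U'\Xi)=\big((W\xi)'\big)^2-(W\xi)^2=1.$$
At $b=c_g+i0$, with $l=h-c_g/\gamma$, it follows that
$$R(z_g)=1+\gamma\,\Xi(z_g),\qquad \int_{\mathcal C}\frac R{V^2}=I-\frac{\Xi(0)}{c_g},\qquad I=-\frac h{c_g\gamma l}.$$
Put $\rho=\gamma/(c-c_g)$. Then $(1-I)(R(z_g)+\kappa)$ equals
$$\Gamma(\gamma)=1+\frac{c\sinh2h-\gamma\sinh^2h}{c^2c_g}+\Big(1+\frac h{c_g\gamma l}\Big)\big(\rho^2\sinh^2l-\rho\sinh2l\big).$$
This expression is real-analytic for all $\gamma>0$, since its singularity at $l=0$ is removable.

Let $\gamma\downarrow0$. Then $\rho\asymp\gamma$ and $l\sim-c_g/\gamma$, so the last factor tends to $+\infty$. The factor before it tends to $1-h/c_g^2$. This is negative, because $c_g^2<c^2=\tanh h<h$ at $\gamma=0$. Hence $\Gamma\to-\infty$. So $\Gamma\not\equiv0$, and the claim follows.

Every $\gamma\ge\gamma_{\rm res}(h)$ is a limit of non-excluded values above $\gamma_{\rm res}(h)$ with $\Gamma\ne0$. It therefore suffices to treat such a value.

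Take a smooth function $U_1$ with $U_1''\ge0$ supported close to $z_g$ and $U_1''(z_g)>0$. Put $U=-\gamma z+\vartheta U_1$ with small $\vartheta>0$. This current is convex and decreasing. The equation $U=c_g$ has one solution, close to $z_g$, and $U''>0$ there.

The boundary values of $I$ and $\int RV^{-2}$ are continuous in $\vartheta$. Indeed, use $U$ as the variable of integration near $z_g$. Each singular part is then the distribution $(\,\cdot-c_g-i0)^{-2}$ applied to a smooth function depending continuously on $\vartheta$. Thus (H2) persists, and $R+\kappa$ stays nonzero at the resonant level. By (9), $\operatorname{Im}\mathcal N\neq0$, and Theorem 2 applies.

Finally, we show that the current itself has no growing mode, by an argument of Fjørtoft type. Such a mode would give $A_{k,b}(F,F)=0$ with $k$ real and $\operatorname{Im}b\ne0$. Multiply by $b-U(0)$, take the imaginary part, and divide by $\operatorname{Im}b$:
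$$\int_{-h}^0\Big(|F'|^2+k^2|F|^2+\frac{U''\,(U-U(0))}{|U-b|^2}|F|^2\Big)dz+\frac{|F(0)|^2}{|U(0)-b|^2}=0.$$
Since $U''\ge0$ and $U\ge U(0)$, this is impossible. ∎
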